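# Compressible Navier–Stokes flow under an arbitrary potential force: global strong solutions and the optimal decay rate to an equilibrium with vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Huang and Shi constructed global small-energy strong solutions of the barotropic compressible Navier–Stokes equations with a large potential force and slip boundary conditions. They assumed that the domain is simply connected and that the equilibrium density is strictly positive. We remove both assumptions and make the smallness condition explicit in the initial velocity. In simply connected domains where the equilibrium has a vacuum region, we prove that the relative energy is $O(t^{-1}\log t)$. This holds under a geometric condition satisfied, for example, by gravity in any smooth convex container. The power $t^{-1}$ cannot be improved for any solution with positive initial density, and the logarithm cannot be removed from the uniform estimate.

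## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded connected domain with smooth boundary and outer normal $n$. We study

$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\\
\rho\dot u-\mu\Delta u-(\mu+\lambda)\nabla\operatorname{div}u+\nabla P=\rho\nabla\psi,\\
u\cdot n=0,\quad \operatorname{curl}u\times n=0\quad\text{on }\partial\Omega,\\
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0).
\end{cases}\tag{1.1}
$$

Here $\dot u=u_t+u\cdot\nabla u$, $P=a\rho^\gamma$, $a>0$, $\gamma>1$, $\mu>0$, $2\mu+3\lambda\ge0$, and $\psi\in H^2(\Omega)$.

Fix the total mass $\mathfrak m>0$ and write $\psi_\pm=\max(\pm\psi,0)$. We add to $\psi$ the unique constant for which

$$\rho_s=\Big(\frac{\gamma-1}{a\gamma}\,\psi_+\Big)^{1/(\gamma-1)}$$

has mass $\mathfrak m$. Then $P_s=P(\rho_s)$ satisfies $\nabla P_s=\rho_s\nabla\psi$. With $H=P/(\gamma-1)$, the relative energy is $E=\frac12\int\rho|u|^2+\Pi$, where

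$$
\Pi=\int\Big[\frac{P-P_s}{\gamma-1}-\psi(\rho-\rho_s)\Big]
=\int\big[H(\rho)-H(\rho_s)-H'(\rho_s)(\rho-\rho_s)\big]+\int\psi_-\rho .\tag{1.2}
$$

We write $E_0$ for the relative energy of the initial data.

### Previous results

Cai, Huang and Shi [CHS] assume that $\Omega$ is simply connected and that

$$\int\Big(\frac{\gamma-1}{a\gamma}(\psi-\min\psi)\Big)^{1/(\gamma-1)}<\mathfrak m,\qquad\text{equivalently }\min\rho_s>0.\tag{1.3}$$

They obtain a global strong solution when $E_0$ is below a threshold depending on $\|u_0\|_{H^1}$. For smoother data they prove classical regularity and exponential decay. Condition (1.3) restricts the size of the force: at fixed mass, it fails for every sufficiently large multiple of a nonconstant potential.

The related results known to me are as follows.

- **No force.** Cai and Li [CL] proved small-energy existence with slip conditions. Xu and Zhong [XZ] recently obtained, in simply connected domains, a threshold independent of the velocity, by requiring $\|\nabla u_0\|_2$ and the initial pressure deviation to be small. For scaling-invariant conditions in $\mathbb R^3$, see Wen [W].
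- **Large force, positive equilibrium.** Li, Zhang and Zhao [LZZ] treated the Cauchy problem. Kang, Peng and Xiong [KPX] and Song and Xiong [SX] proved exponential decay of finite-energy weak solutions with no-slip conditions. Fan, Li and Wang [FLW] proved exponential decay for a two-dimensional model with slip conditions. All these results require $\inf\rho_s>0$.
- **Equilibrium with vacuum.** Convergence of weak solutions, without a rate, is known when the equilibrium is unique [FP, NS1]. Penel and Straškraba [PS] obtained a decay estimate in one dimension.

I know of no three-dimensional global strong existence theorem, and no decay rate, for (1.1) when (1.3) fails.

### New results

Let $V=\{v\in H^1(\Omega)^3:v\cdot n=0\text{ on }\partial\Omega\}$. Fix any $\hat\rho\ge\max\rho_s$. Unless stated otherwise, constants depend only on $\Omega,\mu,\lambda,a,\gamma,\psi,\mathfrak m,\hat\rho$.

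**Theorem 1 (any potential, any topology).** There is $\varepsilon>0$ with the following property. Let $3<p<6$, $\rho_0\in W^{1,p}$, $0\le\rho_0\le\hat\rho$, $\int\rho_0=\mathfrak m$ and $u_0\in V$. If

$$E_0\,(1+\|u_0\|_{H^1}^2)\le\varepsilon,\tag{1.4}$$

then (1.1) has a unique global solution such that, on every finite interval $[0,T]$,

$$
\begin{gathered}
\rho\in C_tW^{1,p},\quad \rho u\in C_tL^2,\quad u\in L^\infty_tH^1\cap L^2_tH^2\cap L^1_tW^{2,p},\quad \sqrt\rho\,u_t\in L^2_tL^2,\\
\sqrt t\,u\in L^\infty_tH^2,\quad \sqrt{t\rho}\,u_t\in L^\infty_tL^2,\quad \sqrt t\,u_t\in L^2_tH^1 .
\end{gathered}\tag{1.5}
$$

Moreover, $0\le\rho\le2\hat\rho$ for all time.

This contains [CHS, Theorem 1.1] and the existence theorem of [XZ]. We do not discuss classical regularity.

For the decay rate we use the following hypothesis.

**(H)** $\psi\in C^2(\overline\Omega)$, the set $K=\{x\in\overline\Omega:\psi\le0\}$ is nonempty, and $\nabla\psi\ne0$ on $K$. On the set $\Gamma=\{x\in K\cap\partial\Omega:\nabla\psi\parallel n\}$ we have $\psi<0$ and $\partial_n\psi<0$.

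Thus a particle cannot rest in the vacuum region, and the free surface $\{\psi=0\}$ is nowhere tangent to the wall. We call $\Gamma$ the *ceiling*. For uniform gravity in a convex container, (H) holds whenever the inequality in (1.3) is strictly reversed.

**Theorem 2 (decay).** Suppose that $\Omega$ is simply connected and (H) holds. If $\varepsilon$ is small enough, every solution in Theorem 1 satisfies

$$E(t)\le C\,\frac{\log(2+t)}{1+t},\tag{1.6}$$

with $C$ independent of the initial data. Also, with $\alpha=1/\max(12,\gamma)$,

$$\|u(t)\|_{H^1}+\|\rho(t)-\rho_s\|_{L^{12}}\le C(t^{-1}\log t)^{\alpha}\qquad(t\ge2).$$

**Theorem 3 (optimality of (1.6)).**

(a) In Theorem 1, suppose that $|\{\rho_s=0\}|>0$ and $\rho_0>0$ almost everywhere. Then

$$\int_1^\infty\sqrt{E(t)/t}\;dt=\infty .$$

In particular, exponential decay is impossible. Under the hypotheses of Theorem 2, every such solution satisfies $\limsup_{t\to\infty}\log E(t)/\log t=-1$.

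(b) Let $\Omega=\{1<|x|<2\}$ and $\psi=|x|^{-1}-2/3$, with the corresponding mass, so that Theorem 2 applies. There is $c>0$ such that, for every sufficiently large $T$, some solution in Theorem 2 satisfies $E(T)\ge c\,T^{-1}\log T$.

Some geometric hypothesis is needed in Theorem 2. If $\gamma\le2$ and $\psi$ has a strict local maximum in $\{\psi<0\}$, a small pool of fluid at that maximum gives stationary solutions with arbitrarily small positive $E$.

### Method and credit

The existence proof uses the effective viscous flux and material derivative estimates of Hoff [Ho], and a density argument of the type in [Z, HLX]. It also uses the boundary correction of $\dot u$ from [CL]. We work on unit time intervals, as Yu and Zhao [YZ] did, so no time integrability of $\rho-\rho_s$ is needed.

The main new arguments are in Sections 4–6. Test fields built from the static part of the effective flux control the pressure across the free surface and in the vacuum. They leave only the mass near the ceiling uncontrolled. A Rellich identity shows that this mass must expand, and a localized entropy converts that expansion into (1.6).

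## 2. Preliminaries

Write $\|\cdot\|_s$ for the $L^s(\Omega)$ norm and $\bar g$ for the mean of $g$. Put $\nu=2\mu+\lambda>0$ and

$$\mathcal A(v,w)=\int\big(\nu\operatorname{div}v\operatorname{div}w+\mu\operatorname{curl}v\cdot\operatorname{curl}w\big).$$

Extend $n$ smoothly to $\overline\Omega$, with $|n|<1$ in $\Omega$. We use the following standard facts, for $2\le s\le6$ and $k\in\{0,1\}$.

**(F1)** [AS] If $v\in W^{k+1,s}$ and either $v\cdot n=0$ or $v\times n=0$ on $\partial\Omega$, then
$$\|v\|_{W^{k+1,s}}\le C\big(\|\operatorname{div}v\|_{W^{k,s}}+\|\operatorname{curl}v\|_{W^{k,s}}+\|v\|_2\big).$$

**(F2)** [ADN] If $v\in V$, $g\in L^s$ and $\mathcal A(v,w)=\int g\cdot w$ for all $w\in V$, then $v$ satisfies both boundary conditions in (1.1), and $\|v\|_{W^{2,s}}\le C(\|g\|_s+\|v\|_2)$.

**(F3)** [NS2, Lemma 4.27] For a vector field $g$, let $\mathcal Ng$ be the mean-zero solution of $\int\nabla\mathcal Ng\cdot\nabla\varphi=\int g\cdot\nabla\varphi$ for all $\varphi\in H^1$. Then $\|\mathcal Ng\|_{W^{1,s}}\le C\|g\|_s$.

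**(F4)** [ADN, Kr] The mean-zero solution of $\Delta\varphi=g-\bar g$, $\partial_n\varphi=0$, satisfies $\|\varphi\|_{W^{k+2,s}}\le C\|g\|_{W^{k,s}}$. The second $x$-derivatives of the Green function are $O(|x-x'|^{-3})$.

The solution operator in (F4) annihilates constants. Hence $|\nabla^2\varphi(x)|\le C\int|x-x'|^{-3}|g(x')-g(x)|\,dx'$ for Hölder continuous $g$. Morrey's inequality then gives

$$\|\nabla^2\varphi\|_\infty\le C_p(1+\|g\|_\infty)\log(e+\|\nabla g\|_p).\tag{2.1}$$

Call a density *admissible* if $0\le\rho\le2\hat\rho$ and $\int\rho=\mathfrak m$.

**Lemma 2.1.** For admissible $\rho$ and $v\in V$,
$$\|v\|_{H^1}^2\le C\Big(\mathcal A(v,v)+\int\rho|v|^2\Big).\tag{2.2}$$
If $\Omega$ is simply connected, the last term can be omitted.

*Proof.* Otherwise, (F1) and compactness give a nonzero $v\in V$ with zero divergence and curl, and an admissible weak-* limit $\rho$ with $\int\rho|v|^2=0$. The field $v$ is harmonic, hence analytic, and vanishes on a set of positive measure. So $v=0$, a contradiction. In a simply connected domain, such a field is the gradient of a harmonic function with zero Neumann data, so it vanishes regardless of $\rho$. ∎

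For admissible $\rho$, define

$$r=\rho-\rho_s,\qquad q=P-P_s,\qquad Q=\mathcal N(r\nabla\psi)+\bar q,\qquad f=q-Q.$$

Define the force imbalance $\mathcal F\in V^*$ and its norm by

$$\mathcal F(w)=\int\big(P\operatorname{div}w+\rho\nabla\psi\cdot w\big)=\int\big(q\operatorname{div}w+r\nabla\psi\cdot w\big),\qquad \eta=\|\mathcal F\|_{V^*}.$$

**Lemma 2.2.** We have

$$qr\ge0,\qquad |r|^\gamma+\psi_+|r|\le C|q|,\tag{2.3}$$

$$\|f\|_2\le C\eta,\qquad \|r\|_{12}+\eta+\|Q\|_\infty\le C\Pi^\alpha,\qquad \|P_s+Q\|_{W^{1,6}}\le C.\tag{2.4}$$

*Proof.* The quantity $|\rho^\gamma-\rho_s^\gamma|$ is at least $|r|^\gamma$ and at least $\rho_s^{\gamma-1}|r|$. This gives (2.3).

Since $\bar f=0$, we can solve $\Delta\varphi=f$, $\partial_n\varphi=0$. Then $\mathcal F(\nabla\varphi)=\|f\|_2^2$, so $\|f\|_2\le C\eta$.

On the bounded density range, the last bracket in (1.2) is at least $c|r|^{\max(2,\gamma)}$. Thus $\|r\|_{12}\le C\Pi^\alpha$. The remaining bounds follow from $|q|\le C|r|$, $\nabla\psi\in L^6$, and (F3) with $s=4$ and $s=6$. ∎

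For a solution with admissible density, set

$$y=\|u\|_{H^1},\quad z=\|\sqrt\rho\,\dot u\|_2,\quad \Theta=1+y+z,\quad \omega=\operatorname{curl}u,\quad G=\nu\operatorname{div}u-P .$$

The momentum equation reads $\rho\dot u=\nabla G-\mu\operatorname{curl}\omega+\rho\nabla\psi$. Its weak form is

$$\int\rho\dot u\cdot w+\mathcal A(u,w)=\mathcal F(w)\qquad(w\in V).\tag{2.5}$$

Together with the continuity equation, this gives

$$\Pi'=-\mathcal F(u),\qquad E'=-\mathcal A(u,u),\qquad \eta\le C(y+z).\tag{2.6}$$

Since $\omega\times n=0$, the field $\operatorname{curl}\omega$ is orthogonal to gradients. Also $\bar G=-\bar P$. Therefore

$$G=G_1-P_s-Q,\qquad G_1:=\mathcal N(\rho\dot u).\tag{2.7}$$

By (F1) and (F3), for $2\le s\le p$,

$$\|G\|_{W^{1,s}}+\|\omega\|_{W^{1,s}}\le C(1+y+\|\rho\dot u\|_s),\qquad\|\nabla u\|_6\le C\Theta.\tag{2.8}$$

**Lemma 2.3.** Let $\Phi=\mathcal A(u,u)-2\mathcal F(u)$. A solution in the class (1.5) with admissible density satisfies, for almost every $t>0$,
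$$\Phi'+z^2\le C(y^2+y^6).\tag{2.9}$$

*Proof.* Taking $w=u_t$ in (2.5) gives

$$\tfrac12\Phi'+z^2=\int\rho\dot u\cdot(u\cdot\nabla u)-\int P_t\operatorname{div}u-\int\rho u\cdot\nabla(u\cdot\nabla\psi).$$

Using $P_t=-u\cdot\nabla P-\gamma P\operatorname{div}u$ and $P=\nu\operatorname{div}u-G$, we find

$$-\int P_t\operatorname{div}u=\int\Big(\gamma P-\frac{G+P}2\Big)(\operatorname{div}u)^2-\int(u\cdot\nabla G)\operatorname{div}u .$$

Insert (2.7), and use $\|G_1\|_{H^1}\le Cz$, (2.4) and $\psi\in H^2$. This yields

$$\tfrac12\Phi'+z^2\le Cy^2+Czy\|\nabla u\|_3\le Cy^2+Czy^{3/2}\Theta^{1/2}.$$

Young's inequality proves (2.9). ∎

## 3. Proof of Theorem 1

### 3.1. Local solutions with positive density

Suppose first that $\inf\rho_0>0$ and that $u_0\in H^2$ satisfies both boundary conditions. We recall the standard construction (cf. [CCK]), which needs no assumption on the topology. Set

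$$[v]_T=\|v\|_{L^\infty_tH^2\cap L^2_tW^{2,p}}+\|v_t\|_{L^\infty_tL^2\cap L^2_tH^1}.$$

Let $C_0$ denote constants that may also depend on $p$ and on an upper bound for

$$\|\rho_0\|_{W^{1,p}}+\|1/\rho_0\|_\infty+\|u_0\|_{H^2}.\tag{3.1}$$

Let $B_R$ be the set of $V$-valued $v$ with $v(0)=u_0$ and $[v]_T\le R$. For large $R$ it is a nonempty, convex, compact subset of $C_tH^1$.

Given $v\in B_R$, solve $\rho_t+\operatorname{div}(\rho v)=0$ by characteristics, and put $g=\rho\nabla\psi-\nabla P-\rho v\cdot\nabla v$. We have $\|v\|_{L^1_tW^{2,p}}+\|v-u_0\|_{L^\infty_tH^1}\le2R\sqrt T$. So, for $T$ small in terms of $R$, we get $\|\rho_t\|_p\le C_0R$ and

$$\|\rho\|_{L^\infty_tW^{1,p}}+\|1/\rho\|_{L^\infty_{t,x}}+\|g\|_{L^\infty_tL^2\cap L^2_tL^p}+\|g_t\|_{L^2_tV^*+L^1_tL^2}\le C_0 .$$

Solve $\int\rho u_t\cdot w+\mathcal A(u,w)=\int g\cdot w$, $u(0)=u_0$, by Galerkin's method in the eigenfunctions of $\mathcal A$. Differentiating in time, testing with $u_t$ and applying (F2) gives $[u]_T\le C_0$ for small $T$.

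Thus, for large $R$ and then small $T$, the map $v\mapsto u$ sends $B_R$ into itself. It is continuous, by compactness and uniqueness for the two linear problems. Schauder's theorem gives a solution with $\rho\in C_tW^{1,p}$ and $[u]_T<\infty$. It can be continued as long as the quantity (3.1), evaluated at time $t$, stays bounded.

In §§3.2–3.4 we consider such a solution on $[0,T]$ and assume

$$\rho_0\le\hat\rho,\qquad \rho\le2\hat\rho,\qquad E_0M^2\le2\varepsilon\le1,\qquad\text{where }M^2=1+\|u_0\|_{H^1}^2.$$

All time intervals are intersected with $[0,T]$. Constants are independent of $T$, $M$ and $\inf\rho_0$.

### 3.2. The $H^1$ estimate

By (2.2) and (2.6), $\int_Iy^2\le CE_0$ whenever $|I|\le2$. By (2.2) and (2.4), for a large constant $C_1$ the function $\Psi=\Phi+C_1E_0^{2\alpha}$ satisfies

$$cy^2\le\Psi\le C(y^2+E_0^{2\alpha}).$$

Lemma 2.3 gives $\big((1+\Psi)^{-1}\big)'\ge-Cy^2$. If $t\le1$, integrate this from $0$. If $t>1$, integrate from a time $s\in[t-1,t]$ with $y(s)^2\le CE_0$. In both cases $(1+\Psi(t))^{-1}\ge cM^{-2}-CE_0$. For small $\varepsilon$ we obtain

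$$y^2\le CM^2,\qquad \int_Iy^4\le CE_0M^2\le C\quad(|I|\le2).$$

Gronwall's inequality applied to $\Psi'+z^2\le C(1+y^4)\Psi$ now gives

$$\Psi(t)+\int_s^tz^2\le C\Psi(s)\qquad(0\le t-s\le2).\tag{3.2}$$

In particular,

$$\int_Iz^2\le CM^2,\quad \int_I(y^4+y\Theta)\le C\quad(|I|\le2),\qquad y(t)\le C\quad(t\ge1).\tag{3.3}$$

### 3.3. The material derivative

Put $\xi=(u^iu^j\partial_in^j)\,n$, $w=\dot u+\xi$ and $h=\|\dot u\|_{H^1}$. Differentiating $u\cdot n=0$ along $u$ on the boundary shows that $w\in V$. Direct calculation gives

$$G_t=\nu\operatorname{div}\dot u-R_1,\qquad R_1=\nu\,\partial_iu^j\partial_ju^i+u\cdot\nabla G-\gamma P\operatorname{div}u,$$

$$\omega_t=\operatorname{curl}\dot u-R_2,\qquad R_2=u\cdot\nabla\omega+\nabla u^j\times\partial_ju .$$

Differentiate (2.5) in time with a fixed test field, and then test with $w$:

$$
\begin{aligned}
\frac12\frac d{dt}\int\rho|w|^2+\mathcal A(w,w)={}&\mathcal A(\xi,w)+\int\big(R_1\operatorname{div}w+\mu R_2\cdot\operatorname{curl}w\big)\\
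&+\int\rho\big[u\cdot\nabla(w\cdot\nabla\psi)+\dot\xi\cdot w-\dot u\cdot(u\cdot\nabla w)\big].
\end{aligned}
$$

This is justified by mollification in time, since $w\in L^2_tV$, $(\rho w)_t\in L^2_tV^*$ and $\rho_t\in L^\infty_tL^3$.

By (2.8) and interpolation,

$$\|\xi\|_{H^1}+\|\nabla u\|_4^2\le Cy^{1/2}\Theta^{3/2},\qquad\|\rho\dot u\|_3\le C(zh)^{1/2},$$

$$\|u\cdot\nabla G\|_2+\|u\cdot\nabla\omega\|_2\le Cy(1+y+\|\rho\dot u\|_3).$$

Also $|\dot\xi|\le C(|u||\dot u|+|u|^3)$. Hence the right side of the identity is at most

$$C\|w\|_{H^1}\big(y(zh)^{1/2}+y^{1/2}\Theta^{3/2}+y^3\big).$$

By (2.2) and Young's inequality,

$$\frac d{dt}\int\rho|w|^2+ch^2\le C\Big(\int\rho|w|^2+y^4z^2+y\Theta^3+y^6\Big).$$

The function $\Xi=1+\Psi^2+\int\rho|w|^2$ is comparable to $1+y^4+z^2$. It therefore satisfies $\Xi'+ch^2\le C(1+y^4+y\Theta)\Xi$. By (3.3),

$$\Xi(t)+\int_s^th^2\le C\,\Xi(s)\qquad(0\le t-s\le2).\tag{3.4}$$

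Integrate (3.4) over $s\in(0,t)$ for $t\le2$, and iterate it afterwards. This gives

$$\sup_{t\le T}tz^2+\int_0^Tth^2\,dt\le C(T,M).\tag{3.5}$$

### 3.4. The density bound

For $0<\tau\le\min(t,1)$, put $k_\tau=\min(M^2,E_0/\tau)+E_0^{2\alpha}$. Since $E_0M^2\le1$, we have $k_\tau\le C\tau^{-1/2}$.

Start (3.2) at a time in $[t-\tau,t-\tau/2]$ where $y^2\le CE_0/\tau$. On $[t-\tau/2,t+\tau]$ this gives $\sup y^2+\int z^2\le Ck_\tau$. Hence $\Xi\le C\tau^{-3/2}$ at some time in $[t-\tau/2,t]$. Then (3.4) gives $\int_t^{t+\tau}h^2\le C\tau^{-3/2}$.

By the Gagliardo–Nirenberg inequality and (F3),
$$\|G_1\|_\infty\le C\|G_1\|_6^{1/2}\|G_1\|_{W^{1,6}}^{1/2}\le C(zh)^{1/2}.$$
Hölder's inequality therefore yields

$$\int_t^{t+\tau}\|G_1\|_\infty\le C(\tau^{1/2}k_\tau)^{1/4}.$$

For $t\ge1$ take $\tau=1$. To cover $(0,1)$, sum over $t=\tau=2^{-j}$. Splitting the sum at $\tau=E_0/M^2$ bounds it by $C(E_0M^2)^{1/8}+CE_0^{\alpha/2}$. Consequently,

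$$\int_{t_1}^{t_2}\|G_1\|_\infty\le C\varepsilon^{\alpha/2}(1+t_2-t_1).$$

Along a particle path, (2.7) gives $\nu\frac d{dt}\log\rho=-(P-P_s)+Q-G_1$. Suppose that $\rho$ reaches $7\hat\rho/4$ at time $t_2$. Let $t_1$ be the last earlier time at which it equals $3\hat\rho/2$. For small $\varepsilon$, (2.4) gives $P-P_s-Q\ge c>0$ on $[t_1,t_2]$. Hence

$$\nu\log(7/6)\le-c(t_2-t_1)+C\varepsilon^{\alpha/2}(1+t_2-t_1),$$

which is false for small $\varepsilon$. By continuity, $\rho<7\hat\rho/4$ throughout the existence interval.

### 3.5. Continuation and passage to the limit

Constants may now depend on $T$, $M$, $p$ and $\|\rho_0\|_{W^{1,p}}$, but not on $\inf\rho_0$.

We have $\|\rho\dot u\|_p\le Cz^{1-s}h^s$ with $s=\frac32-\frac3p<1$. By (3.3) and (3.5), the function $b=1+y+\|\rho\dot u\|_p$ is bounded in $L^1(0,T)$, and $\sqrt t\,b$ is bounded in $L^2(0,T)$.

Solve $\nu\Delta\varphi=P-\bar P$, $\partial_n\varphi=0$. The tangent field $u-\nabla\varphi$ has divergence $(G+\bar P)/\nu$ and curl $\omega$. So its $W^{2,p}$ norm is at most $Cb$. By (2.1),

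$$\|\nabla u\|_\infty\le Cb+C\log(e+\|\nabla\rho\|_p).$$

The continuity equation and $\nu\nabla\operatorname{div}u=\nabla G+\nabla P$ give

$$\frac d{dt}\|\nabla\rho\|_p\le C(1+\|\nabla u\|_\infty)\|\nabla\rho\|_p+Cb .$$

Gronwall's inequality for $\log(e+\|\nabla\rho\|_p)$ bounds $\|\nabla\rho\|_p$. Then (F1) gives $\|u\|_{H^2}\le C\Theta$ and $\|u\|_{W^{2,p}}\le Cb$.

Since $\|u\cdot\nabla u\|_2\le Cy\|u\|_{H^2}$ and $\|u\cdot\nabla u\|_{H^1}\le C\|u\|_{H^2}^2$, all norms in (1.5) are bounded. So are $\|\rho_t\|_{L^\infty_tL^2}$ and $\|(\rho u)_t\|_{L^2_tL^2}$. Finally, $\inf\rho\ge c\inf\rho_0$. Thus (3.1) stays bounded on finite intervals, and the solution is global.

For general data, take $\rho_0^j=(1-j^{-1})\rho_0+j^{-1}\mathfrak m/|\Omega|$. Let $u_0^j\to u_0$ in $V$ be finite sums of eigenfunctions of $\mathcal A$. For large $j$ these data satisfy $E_0M^2\le2\varepsilon$, and the bounds above are uniform in $j$.

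By the Aubin–Lions lemma, along a subsequence $\rho^j$ converges uniformly on $[0,T]\times\overline\Omega$, and $u^j$ converges in $C([\tau,T];H^1)$, for all $0<\tau<T$. The limit solves (1.1) and inherits the bounds, including (3.3) and $E\le E_0$. The bound on $(\rho^ju^j)_t$ gives $\rho u\in C_tL^2$ with the correct initial value. The transport equation with $u\in L^1_tW^{2,p}$ gives $\rho\in C_tW^{1,p}$.

### 3.6. Uniqueness

We use a time-weighted argument, as in [GLLZ]. For two solutions in (1.5) with the same data, put $\varrho=\rho_1-\rho_2$ and $U=u_1-u_2$. The equation $\varrho_t+\operatorname{div}(\varrho u_2)=-\operatorname{div}(\rho_1U)$ gives

$$\|\varrho(t)\|_2^2\le Ct\int_0^t\|U\|_{H^1}^2.$$

Subtracting the momentum equations and using (2.2), we get

$$\frac d{dt}\int\rho_1|U|^2+c\|U\|_{H^1}^2\le C(1+\|\nabla u_2\|_\infty)\int\rho_1|U|^2+C(1+\|\dot u_2\|_3^2)\|\varrho\|_2^2 .$$

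Both $\|\nabla u_2\|_\infty$ and $t\|\dot u_2\|_3^2$ are integrable in time. Also $\rho_1U=\rho_1u_1-\rho_2u_2-\varrho u_2\to0$ in $L^2$ as $t\to0$, so $\int\rho_1|U|^2\to0$. Gronwall's inequality for $\int\rho_1|U|^2+c\int_0^t\|U\|_{H^1}^2$ gives $U=0$ and $\varrho=0$. ∎

## 4. A static inequality near an equilibrium with vacuum

Throughout Sections 4 and 5 we assume (H).

### 4.1. Geometry

Choose a smooth $\chi:\overline\Omega\to[0,1]$ equal to $1$ on a relatively open neighbourhood $O$ of $\Gamma$. We require $\psi<0$ on $\operatorname{supp}\chi$ and $\partial_n\psi<0$ on $\operatorname{supp}\chi\cap\partial\Omega$. Choose a cutoff $\zeta_0$ supported in $\{\psi<0\}$ and equal to $1$ on $\operatorname{supp}\chi$.

For small $\delta>0$ there are three vector fields on $\overline\Omega$ with the following properties.

- A $C^1$ field $X$ with $X=\nabla\psi$ on $\operatorname{supp}\chi$ and $X\cdot n<0$ on $\partial\Omega$. To obtain it, patch $\nabla\psi$ with $-n$.
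- A smooth field $Y$ with $Y\cdot n<0$ on $\partial\Omega$ and $Y\cdot\nabla\psi>0$ on $\{\psi\le2\delta\}$. By (H), these open convex conditions can be met near each point. A partition of unity gives $Y$.
- A Lipschitz field $W\in V$ with $0\le W\cdot\nabla\psi\le1$, and with $W\cdot\nabla\psi=1$ on $\{\psi\le2\delta\}\setminus O$. Take $W=W_0/\max(W_0\cdot\nabla\psi,c)$, where $W_0=\nabla\psi-(n\cdot\nabla\psi)n$ and $c$ is small. This works because $W_0\cdot\nabla\psi>0$ on $K\setminus\Gamma$.

Decrease $\delta$ so that $\operatorname{supp}\chi\subset\{\psi<-2\delta\}$ and $\delta\|\operatorname{div}W\|_\infty\le\frac12$.

The set $\Omega_+=\{x\in\Omega:\psi>0\}$ is connected. Indeed, the forward flow of $Y$ preserves $\Omega_+$, and after a finite time it maps the connected set $\Omega$ into $\Omega_+$.

### 4.2. The inequality

**Proposition 4.1.** There is $\alpha_1>0$ such that every admissible density with sufficiently small $\Pi$ satisfies

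$$\Pi\le C\Big(\eta+\int\chi\rho\Big),\qquad\|\zeta_0P\|_2\le C\eta+C\Pi^{\alpha_1}\int\chi\rho .\tag{4.1}$$

*Proof.* Put

$$\beta=1-\frac1\gamma,\qquad N=\|q\|_2+\eta,\qquad m=\int\psi_-\rho,\qquad\kappa=\|Q\|_\infty^\beta\le C\Pi^{\alpha\beta}.$$

We will use the equation defining $Q$:

$$\int\nabla Q\cdot\nabla\varphi=\int r\nabla\psi\cdot\nabla\varphi\qquad(\varphi\in H^1).\tag{4.2}$$

**Step 1: the pressure in the vacuum.** Let $\zeta$ be a fixed smooth cutoff supported in $\{\psi<2\delta\}$, and put $N_\zeta=\|\zeta q\|_2+\eta$. We claim that

$$\|\zeta q\|_{L^2(K)}^2\le C\eta N_\zeta+C\kappa N^2.\tag{4.3}$$

By (2.3) and Young's inequality, $|r||Q|^\beta\le C(|q|+|Q|)$. Taking $\varphi=\zeta^2Q_+^{1+2\beta}$ in (4.2) therefore gives

$$\|\zeta Q_+^\beta\nabla Q\|_2\le C\|\zeta rQ_+^\beta\|_2+C\|Q_+^{1+\beta}\|_2\le C(N_\zeta+\kappa N).$$

Let $d=\operatorname{dist}(\cdot,\partial\Omega)$, and define

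$$b(s,d)=s_+\min(s_+^\beta,d),\qquad B(s,d)=\int_0^sb(s',d)\,ds' .$$

The function $B$ is $C^1$, with $B(s,0)=0$ and $B_d(s,d)=\frac12(s_+^2-d^{2/\beta})_+$. Below, $b$, $B$ and $B_d$ are evaluated at $(Q(x),d(x))$.

Since $|\nabla b|\le CQ_+^\beta|\nabla Q|+Q_+$, the field $w=\zeta^2bY$ belongs to $H^1_0$, and $\|w\|_{H^1}\le C(N_\zeta+\kappa N)$. Write $q=Q+f$ and use $b\nabla Q=\nabla B-B_d\nabla d$. Integration by parts gives

$$\int\zeta^2\mathcal I=\mathcal F(w)-\int f\operatorname{div}w-\int B\operatorname{div}(\zeta^2Y),\qquad \mathcal I:=B_d\,Y\cdot\nabla d+rb\,Y\cdot\nabla\psi .$$

Since $0\le B\le\kappa Q^2$, the right side is at most $C\eta N_\zeta+C\kappa N^2$. To prove (4.3), it remains to show that

$$\mathcal I\ge c\,q^2\mathbf 1_K-Cf^2\qquad\text{on }\operatorname{supp}\zeta.$$

Where $B_d\ne0$ we have $d<\kappa$, so $Y\cdot\nabla d\ge c$ if $\Pi$ is small. Thus the first term of $\mathcal I$ is nonnegative. The second is negative only where $q<0<Q$. There $|q|+Q=|f|$, so $|r|b\le Cf^2$. This proves the bound outside $K$, and on $K\cap\{q\le2|f|\}$.

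On the rest of $K$ we have $r=(q/a)^{1/\gamma}$ and $Q\ge q/2$. If $d\ge(Q/2)^\beta$, then $rb\ge cq^2$. If $d<(Q/2)^\beta$, then $B_d\ge\frac38Q^2\ge cq^2$. This proves (4.3).

Apply (4.3) first with a cutoff equal to $1$ on $K$, and then with $\zeta_0$:

$$\|q\|_{L^2(K)}^2\le C\eta N+C\kappa N^2,\qquad\|\zeta_0P\|_2\le C\eta+C\kappa^{1/2}N.\tag{4.4}$$

**Step 2: the layer below the free surface.** Let $\ell$ be a fixed Lipschitz function with $0\le\ell\le\psi_+$. By (2.3), $|\ell r|\le C|q|$. Taking $\varphi=\ell^2Q$ in (4.2) gives

$$\|\ell Q\|_{H^1}\le CN.\tag{4.5}$$

Choose $\ell=(\min(\psi,2\delta-\psi))_+$. Since $W$ is tangent to the boundary and $W\cdot\nabla\psi=1$ on $\operatorname{supp}\ell$,

$$\mathcal F(\ell QW)=\int f\operatorname{div}(\ell QW)+\frac12\int Q^2\operatorname{div}(\ell W)+\int\ell r(q-f).$$

Here $\ell rq\ge0$, and $\operatorname{div}(\ell W)\ge\frac12$ on $\{0<\psi<\delta\}$. It follows that

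$$\|q\|_{L^2(\{0<\psi<\delta\})}^2\le C\eta N+C\|q\|_{L^2(\{\psi\ge\delta\})}^2.\tag{4.6}$$

**Step 3: the bulk.** We claim that, for small $\Pi$,

$$N\le C(\eta+m).\tag{4.7}$$

Otherwise there are admissible $\rho_j$ with $\Pi_j\to0$ and $(\eta_j+m_j)/N_j\to0$. Pass to a subsequence with $\rho_j\to\rho_s$ almost everywhere and $q_j/N_j\rightharpoonup q_*$ in $L^2$.

By (4.5) with $\ell=\psi_+$, and since $\|f_j\|_2/N_j\to0$, the convergence is strong on $\{\psi>s\}$ for every $s>0$. Since $\|q_j\|_2/N_j\to1$, estimates (4.4) and (4.6) show that $q_*$ is not identically zero on $\Omega_+$.

On $\Omega_+$ we have $P'(\rho_s)=(\gamma-1)\psi$. The difference quotients $r_j/q_j$, defined as $1/P'(\rho_s)$ where $q_j=0$, are bounded by $C/\psi$. They converge almost everywhere to $1/P'(\rho_s)$. Hence

$$\frac{r_j}{N_j}\to\frac{q_*}{(\gamma-1)\psi}\quad\text{in }L^2(\{\psi>s\})\text{ for every }s>0.$$

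Because $\eta_j/N_j\to0$, we obtain $\nabla q_*=q_*\nabla\log\rho_s$ in distributions on $\Omega_+$. By connectedness, $q_*=c_*\rho_s$ there, with $c_*\ne0$.

The mass constraint $\int r_j=0$ gives

$$\mathcal F_j(W)=\int q_j\operatorname{div}W-\int r_j(1-W\cdot\nabla\psi).$$

The last integrand vanishes on $\{|\psi|\le2\delta\}$, and its integral over $\{\psi<-2\delta\}$ is $O(m_j)$. Also $q_*=0$ on $K$, by (4.4). Divide by $N_j$ and pass to the limit. With $g=\rho_s/((\gamma-1)\psi)>0$ on $\Omega_+$, we get

$$0=\int\rho_s\operatorname{div}W-\int_{\Omega_+}g\,(1-W\cdot\nabla\psi)=-\int_{\Omega_+}g .$$

The last equality uses $\nabla\rho_s=g\nabla\psi$. To justify it, integrate by parts with $(\rho_s-s)_+$ and let $s\downarrow0$ by monotone convergence. Since $g>0$, this is a contradiction, and (4.7) follows.

**Step 4: conclusion.** Testing $\mathcal F$ with $\psi_-W$ gives

$$m\le C\Big(\int\chi\rho+\eta+\|q\|_{L^2(K)}\Big).$$

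Combine this with (4.4) and (4.7). For small $\kappa$, Young's inequality gives $N+m\le C(\eta+\int\chi\rho)$.

By (1.2) and (2.3), $\Pi\le C\|q\|_1+m$. This proves the first inequality in (4.1). The second follows from (4.4), with $\alpha_1=\alpha\beta/2$. ∎

## 5. Proof of Theorem 2

### 5.1. The mass near the ceiling

Put $\theta=\eta+\|\zeta_0P\|_2$. For every $w\in V$ vanishing outside $\operatorname{supp}\chi$,

$$\Big|\int\rho\nabla\psi\cdot w\Big|\le C\theta\|w\|_{H^1}.\tag{5.1}$$

For $\Lambda\ge1$, let $\phi\in H^2$ solve

$$\Lambda^2\phi-\Delta\phi=\chi\rho,\qquad\partial_n\phi=0.$$

Write $\|v\|_\Lambda^2=\int(|\nabla v|^2+\Lambda^2v^2)$ and $S=\|\phi\|_\Lambda$.

**Lemma 5.1.** There is a fixed $\Lambda$ such that, for every admissible density with sufficiently small $\Pi$,

$$\Pi\le C(\eta+S),\qquad\theta\le C\eta+C\Pi^{\alpha_1}S,\qquad\mathcal F(-\chi\nabla\phi)\ge\tfrac12S^2-C\eta^2.\tag{5.2}$$

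*Proof.* Until $\Lambda$ is fixed, constants are independent of it. Put $e=|\nabla\phi|^2+\Lambda^2\phi^2$ and $\mathcal B=\int_{\partial\Omega}e$. Since $X=\nabla\psi$ on $\operatorname{supp}\chi$, Rellich's identity gives

$$-\int\chi\rho\nabla\psi\cdot\nabla\phi=-\frac12\int_{\partial\Omega}e\,X\cdot n+\int\Big(\frac12e\operatorname{div}X-\partial_iX^j\partial_i\phi\,\partial_j\phi\Big)\ge c\mathcal B-CS^2 .$$

Let $\pi$ be the nearest-point projection onto $\partial\Omega$. For large $\Lambda$, the function $\phi_1=(1-\Lambda d)_+\,\phi\circ\pi$ satisfies $\|\phi_1\|_\Lambda^2\le C\mathcal B/\Lambda$, and $\phi_0=\phi-\phi_1$ belongs to $H^1_0$.

Test the equation for $\phi$ with $\phi_0$, and apply (5.1) to $w=\chi\phi_0\nabla\psi/|\nabla\psi|^2$:

$$S^2\le S\|\phi_1\|_\Lambda+\int\chi\rho\phi_0\le S\|\phi_1\|_\Lambda+C\theta(S+\|\phi_1\|_\Lambda).$$

Thus $S^2\le C\mathcal B/\Lambda+C\theta^2$. Fixing $\Lambda$ large enough, we obtain

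$$-\int\chi\rho\nabla\psi\cdot\nabla\phi\ge S^2-C\theta^2.$$

Since $\int\chi\rho=\Lambda^2\int\phi\le CS$, Proposition 4.1 gives the first two inequalities in (5.2).

The field $w=-\chi\nabla\phi$ belongs to $V$, and

$$\operatorname{div}w=\chi^2\rho-\Lambda^2\chi\phi-\nabla\chi\cdot\nabla\phi,\qquad\operatorname{curl}w=-\nabla\chi\times\nabla\phi.\tag{5.3}$$

As $\chi^2\rho P\ge0$, we get $\mathcal F(w)\ge S^2-C\theta^2-C\theta S$. For small $\Pi$, the bound on $\theta$ gives the last inequality in (5.2). ∎

### 5.2. Decay

Let $D=y^2+z^2$. We first show that

$$\int_{T+1}^\infty D\,dt\le CE(T)\qquad(T\ge1).\tag{5.4}$$

Since $\Omega$ is simply connected, Lemma 2.1 and (2.6) give $\int_T^\infty y^2\le CE(T)$. By (2.9) and (3.3), $\Phi'+z^2\le Cy^2$ for $t\ge1$. Moreover $\Phi=-E'+2\Pi'$, so $|\int_I\Phi|\le3E(T)$ for every bounded interval $I\subset[T,\infty)$. Multiply the differential inequality by the piecewise linear cutoff that equals $1$ on $[T+1,T']$ and vanishes outside $[T,T'+1]$. Integrating and letting $T'\to\infty$ proves (5.4).

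Next take $w=-\chi\nabla\phi$ in (2.5). By (5.2), (5.3) and $\eta^2\le CD$,

$$\tfrac14S^2\le\nu\int\chi^2\rho\operatorname{div}u+CD.\tag{5.5}$$

Fix $T\ge1$ with $\vartheta:=E(T)>0$, and suppose that $E\ge\vartheta/2$ on $[T,T']$. Define

$$L=\log(1+2\hat\rho/\vartheta),\qquad J(t)=\int\chi^2\rho\log(1+\rho/\vartheta).$$

For small $\varepsilon$ we have $L\ge1$. Since $\psi_-\ge2\delta$ on $\operatorname{supp}\chi$, (1.2) gives $0\le J\le CL\vartheta$ on $[T,T']$. The continuity equation yields

$$J'+\int\chi^2\rho\operatorname{div}u=2\int\chi\rho\log(1+\rho/\vartheta)\,u\cdot\nabla\chi+\int\chi^2\frac{\vartheta\rho}{\vartheta+\rho}\operatorname{div}u .$$

Wherever $\nabla\chi\ne0$ we have $W\cdot\nabla\psi=1$. So (5.1) with $w=\chi|u\cdot\nabla\chi|W$ gives $\int\chi\rho|u\cdot\nabla\chi|\le C\theta y$. The right side above is therefore at most $CL\theta y+C\vartheta y$. By (5.2) and (5.5),

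$$\nu J'+\tfrac14S^2\le CLD+CL\vartheta^{\alpha_1}Sy+C\vartheta y.$$

Now $L\vartheta^{\alpha_1}\le C$. Also $\vartheta\le2E\le C(S+D^{1/2})$, by (5.2) and $y\le C$. Young's inequality gives

$$\nu J'+c\vartheta^2\le CLD\qquad\text{on }[T,T'].$$

If $T'>T+1$, integrate over $[T+1,T']$ and use (5.4). We obtain $c\vartheta^2(T'-T-1)\le CL\vartheta$. Thus the energy falls from $\vartheta$ to $\vartheta/2$ within time $C\vartheta^{-1}\log(1/\vartheta)$.

Summing over dyadic energy levels gives $E(t)\le2^{-k}$ for $t\ge Ck2^k$ and all $k\ge1$. This proves (1.6).

Finally, for $t\ge2$,
$$\Phi(t)\le\int_{t-1}^t(\Phi+Cy^2)\le CE(t-1).$$
Since $cy^2\le\Phi+C\eta^2$, the remaining estimate in Theorem 2 follows from (2.4). ∎

## 6. Proof of Theorem 3

The velocity belongs to $L^1_{\rm loc}([0,\infty);W^{1,\infty})$ and is tangent to the boundary. It therefore generates a bi-Lipschitz flow of $\overline\Omega$. Any set $A_t$ transported by this flow keeps its mass, and

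$$\frac d{dt}|A_t|=\int_{A_t}\operatorname{div}u.\tag{6.1}$$

**Part (a).** Suppose that the integral is finite. Since $E$ is nonincreasing, $E(t)\to0$. Moreover,

$$\int_{2^k}^{2^{k+1}}\|\operatorname{div}u\|_2\,dt\le C\big(2^kE(2^k)\big)^{1/2}\le C\int_{2^{k-1}}^{2^k}\sqrt{E(t)/t}\,dt .$$

Let $Z=\{\rho_s=0\}$. We can therefore fix $T$ with $\int_T^\infty\|\operatorname{div}u\|_2\,dt\le|Z|^{1/2}$.

For $t>T$, let $Z^t$ be the set at time $T$ that the flow carries onto $Z$ at time $t$. By (6.1), the square root of the volume of a transported set changes at rate at most $\frac12\|\operatorname{div}u\|_2$. Hence $|Z^t|\ge|Z|/4$.

On the other hand, (2.4) gives
$$\int_{Z^t}\rho(T)=\int_Z\rho(t)\to0\qquad(t\to\infty).$$
Since $\rho(T)>0$ almost everywhere, this forces $|Z^t|\to0$, a contradiction.

**Part (b).** Put $s=\frac12(1-1/\gamma)$, and let $\vartheta>0$ be small. Take $u_0=0$, and let $\rho_0$ be the sum of two smooth nonnegative radial functions:

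- a layer of mass $\vartheta$, supported in $A_0=\{2-\vartheta^s\le|x|\le2\}$ and bounded by $C\vartheta^{1-s}$;
- a function of mass $\mathfrak m-\vartheta$, supported in $\{|x|\le3/2\}$ and uniformly close to $(1-\vartheta/\mathfrak m)\rho_s$.

We can arrange that $\rho_0\le\hat\rho$ and $E_0\le C\vartheta$. By uniqueness the solution is radial, so $\omega=0$ and $\nabla G=\rho\dot u-\rho\nabla\psi$.

Let $A=\{7/4<|x|\le2\}$. By (1.2), $\int_A\rho\le C\vartheta$ for all time. Since $G$ is radial,

$$\|G\|_{L^\infty(A)}\le C\|G\|_{W^{1,1}(A)}\le C(y+\vartheta+\vartheta^{1/2}z).$$

We have $\int_0^\infty y^2\le C\vartheta$. By (3.3) and (5.4), also $\int_0^\infty z^2\le C$. Thus, for a constant $C_*$ independent of $\vartheta$,

$$\nu^{-1}\int_0^t\|G\|_{L^\infty(A)}\le C_*(1+\vartheta t).$$

Set

$$T=\frac{s}{2(C_*+1)}\,\frac{\log(1/\vartheta)}{\vartheta},$$

and let $A_t$ be the image of $A_0$ under the flow. Consider times $t\le T$ up to which $A_t$ has stayed in $A$. Integrating $\nu\operatorname{div}u=P+G\ge G$ along particle paths gives $\rho\le C\vartheta^{1-3s/2}$ on $A_t$. Since $\gamma(1-3s/2)>1$, we have $P\le\nu\vartheta$ there for small $\vartheta$. Then (6.1) gives

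$$|A_t|\le C\vartheta^se^{(C_*+1)\vartheta t}\le C\vartheta^{s/2}.$$

The set $A_t$ is a spherical shell adjacent to the outer wall. By continuity, for small $\vartheta$ it stays in $A$ until time $T$. It has mass $\vartheta$, so

$$E(T)\ge\int_{A_T}\psi_-\rho\ge c\vartheta\ge c'\,\frac{\log T}{T}.$$

Every sufficiently large $T$ arises from some small $\vartheta$. ∎
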